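# Semisimplicity and simple modules of Temperley–Lieb algebras of type $H_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Green proved that the generalized Temperley–Lieb algebra of type $H_n$ is semisimple when its parameter is generic. We determine exactly when it is semisimple, for every $n$, every field and every value of the parameter, by computing the Gram determinants of its cell modules. Over any field containing a root of $x^2-x-1$, we also determine the decomposition numbers and the dimensions of the simple modules.

## 0. Introduction

The Hecke algebra of type $H_n$ is infinite dimensional for $n\ge5$, but Graham [6] showed that its Temperley–Lieb quotient $TL(H_n)$ is finite dimensional for all $n$. Green [9] realised this quotient by decorated diagrams, gave a cell datum for it, and proved Fan's conjecture [2] that it is generically semisimple. In that theorem the parameter is an indeterminate, and characteristics $2$, $3$ and $5$ are excluded. The proof uses only the leading terms of the Gram matrices, so it does not locate the parameters at which semisimplicity fails.

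These exceptional parameters are understood for several related algebras. For type $A$ see [18, 19], and for type $D$ see [12]. The blob algebra of Martin and Saleur [14] was analysed by Martin and Woodcock [15] in characteristic zero and by Cox, Graham and Martin [1] in positive characteristic; see also [8, 13]. For $n\le4$, information about $TL(H_n)$ is available from the theory of finite Hecke algebras [4]. We know of no earlier determination of the exceptional parameters of $TL(H_n)$ for general $n$.

In this paper we find them. Let $\delta=[2]$ be the loop parameter and let $\gamma,\gamma'$ be the roots of $x^2-x-1$. Theorem 3.3.1 states that $TL(H_n)$ is semisimple if and only if none of the following elements of the field is zero:
$$\gamma'[j+1]+\gamma[j-1]\qquad(|j|\le n-2),$$
$$\frac{[n]!}{[k]!\,[l]!}\Big(\delta[k][l]-\gamma'^2[k-1][l]-\gamma^2[k][l-1]\Big)\qquad(k,l\ge1,\ k+l=n+1).$$
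The first family comes from the blob algebra, and the second is particular to type $H$. Theorem 4.3.2 then gives the composition factors of all cell modules, and hence the dimensions of all simple modules.

In §5 we deduce that over $\mathbb C$ all exceptional parameters lie in the real interval $(-\sqrt5,\sqrt5)$, and that this bound is sharp. At $\delta=2$, where $TL(H_n)$ is a quotient of the group algebra of the Coxeter group, semisimplicity fails only for $n=5$.

We start from Green's observation [9, Lemma 3.4.1, Remark 3.4.4] that the basis of a cell module is obtained from that of a standard module for the blob algebra by omitting one half-diagram. Two further ingredients are needed. One is the exact norm of a vector orthogonal to the resulting hyperplane. The other is the fact that this hyperplane contains no nonzero submodule for the blob algebra, whatever the parameter.

We also need Gram determinants and composition factors for the blob algebra. These are known under the usual restrictions on its parameters [1, 8, 14, 15]. We include proofs in order to cover $\delta=0$, and characteristic $5$, where the decoration is not diagonalizable.

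## 1. Preliminaries

### 1.1 The algebra $TL(H_n)$ over a field

Throughout, $n\ge2$, $N=n+1$, $K$ is a field and $\delta\in K$.

**Definition 1.1.1.** The unital $K$-algebra $A=TL(H_n)$ has generators $E_1,\dots,E_n$ and relations
$$\begin{aligned}
E_i^2&=\delta E_i,\\
E_iE_j&=E_jE_i&&(|i-j|>1),\\
E_iE_jE_i&=E_i&&(|i-j|=1,\ i,j>1),\\
E_iE_jE_iE_jE_i&=3E_iE_jE_i-E_i&&(\{i,j\}=\{1,2\}).
\end{aligned}$$
The trivial module $\mathbf 1$ is the one-dimensional module on which every $E_i$ acts as zero.

Unless stated otherwise, $K$ contains the roots $\gamma,\gamma'$ of $x^2-x-1$. Thus $\gamma+\gamma'=1$ and $\gamma\gamma'=-1$. The roots coincide exactly in characteristic $5$.

The polynomials $[j]\in\mathbb Z[\delta]$, for $j\in\mathbb Z$, are defined by $[0]=0$, $[1]=1$ and $[j+1]+[j-1]=\delta[j]$. They satisfy
$$\begin{aligned}
[k+l]&=[k+1][l]-[k][l-1]=[k][l+1]-[k-1][l],\\
[l-k]&=[k+1][l]-[k][l+1].
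\end{aligned}\tag{1}$$
Put $[j]!=[1]\cdots[j]$. The quantum binomial coefficient ${M\brack k}=[M]!/([k]![M-k]!)$ lies in $\mathbb Z[\delta]$.

**Definition 1.1.2.** For $j\in\mathbb Z$, and for $1\le k\le n$ with $l=N-k$, put
$$f_j=\gamma'[j+1]+\gamma[j-1],$$
$$g_k=\delta[k][l]-\gamma'^2[k-1][l]-\gamma^2[k][l-1],$$
$$h_k=\frac{[n]!}{[k]![l]!}\,g_k=\big(\delta[l]-\gamma^2[l-1]\big){n\brack l}-\gamma'^2[k-1]{n\brack k}.$$

The last expression shows that $h_k$ is a monic polynomial in $\delta$ over $\mathbb Z[\gamma]$. It is this polynomial that is evaluated in $K$. From (1) we obtain
$$g_k=2[N]-\gamma[l-k]-[k][l+1].\tag{2}$$

### 1.2 Decorated diagrams

A *diagram* from $r$ to $M$ is a crossingless matching of $r$ south nodes and $M$ north nodes of a rectangle, in which each edge exposed to the west face may carry one decoration. In a product, the left factor is placed above the right factor. The result is simplified by the rules of [9, §2.2]:

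- an undecorated loop is replaced by $\delta$;
- a loop with one decoration is replaced by $0$;
- two decorations on a strand are replaced by the sum of one decoration and none.

Reflection in a horizontal line is denoted by $*$. The diagrams from $N$ to $N$ span the algebra that we call the blob algebra.

A diagram is *plain* if it has no decorations. A *cup diagram* is a plain diagram in which every south node lies on a propagating edge. We write $\cup_i$ for the cup diagram whose only non-propagating edge joins north nodes $i$ and $i+1$, and we put $\cap_i=\cup_i^*$ and $u_i=\cup_i\cap_i$. For plain $D$, the diagram $1\otimes D$ has an extra vertical edge on the west.

Let $b$ be the identity diagram with its first edge decorated, and let $c=b\cup_1$. Then $b^2=b+1$, so $b^{-1}=b-1$ and $b^{-2}=2-b$.

A face of a diagram is *admissible* if it has a decorated edge joining nodes $1$ and $2$, or an undecorated edge joining nodes $i$ and $i+1$ for some $i>1$.

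**Theorem 1.2.1** (Green [9, Theorem 3.4.2]). *The assignments $E_1\mapsto bu_1b$ and $E_i\mapsto u_i$ $(i>1)$ identify $A$ with the span of the identity and the diagrams from $N$ to $N$ whose north and south faces are both admissible.*

This is proved in [9] over $\mathbb Z[v,v^{-1}]$ with $\delta=v+v^{-1}$. It therefore holds over an extension of $K$ containing such a $v$, and hence over $K$.

### 1.3 Results from type $A$

Let $S(M,r)$ be the cell module of the ordinary Temperley–Lieb algebra on $M$ strands whose basis is the set of cup diagrams from $r$ to $M$. If $r=M-2k$, its dimension is $\binom Mk-\binom M{k-1}$. By [18, Theorem 4.7], its Gram determinant is
$$\det S(M,r)=\prod_{i\ge1}\left(\frac{[r+i+1]}{[i]}\right)^{\dim S(M,r+2i)}.\tag{3}$$

If $[1],\dots,[a]$ are nonzero, the Jones–Wenzl idempotent $F_a$ on $a$ strands exists. It is the identity plus a combination of other plain diagrams, it is fixed by $*$, and $\cap_iF_a=0=F_a\cup_i$ for $i<a$. When there are more than $a$ strands, it acts on the first $a$. We use the following standard identities [3, 20]:
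$$F_a=G-\frac{[a-1]}{[a]}Gu_1G,\quad\text{where }G=1\otimes F_{a-1},\tag{4}$$
$$u_aF_au_a=\frac{[a+1]}{[a]}F_{a-1}u_a,\tag{5}$$
$$F_a=F_{a-1}\Big(1+\sum_{r=1}^{a-1}(-1)^r\frac{[a-r]}{[a]}\cup_{a-1}\cap_{a-r}\Big).\tag{6}$$

Suppose that there is a least positive integer $e$ with $[e]=0$. If $K$ has characteristic $p>0$, expand a positive integer as
$$y=y_0+y_1e+y_2ep+y_3ep^2+\cdots,\qquad 0\le y_0<e,\quad 0\le y_i<p\ \ (i\ge1).$$
In characteristic zero, write $y=y_0+y_1e$ with $0\le y_0<e$. Let $\Sigma(y)$ be the set of integers obtained by changing the signs of any of these summands other than the highest nonzero one.

We write $\langle\!\langle X\rangle\!\rangle$ for the class of a module $X$ in the Grothendieck group. The decomposition numbers in type $A$ (see [19, §8]) are given by
$$\langle\!\langle S(M,r)\rangle\!\rangle=\sum_{\substack{r\le r'\le M\\ r+1\in\Sigma(r'+1)}}\langle\!\langle S(M,r')/\mathrm{rad}\rangle\!\rangle,\tag{7}$$
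where $\mathrm{rad}$ is the radical of the bilinear form.

## 2. Cell modules as hyperplanes

### 2.1 Standard families

It is useful to treat all numbers of strands together.

**Definition 2.1.1.** A *family* is a linear representation $X=(X(M))_{M\ge0}$ of the category of plain diagrams, together with operators $b$ on $X(M)$ for $M\ge1$, such that
$$b^2=b+1,\qquad \cap_1b\cup_1=0,\qquad b(1\otimes D)=(1\otimes D)b\quad\text{for all plain }D.$$

Put $\gamma_t=\gamma$ for $t>0$ and $\gamma_t=\gamma'$ for $t<0$.

**Definition 2.1.2.** For $t\in\mathbb Z$, let $V(M,t)$ be the span of the diagrams $d$ from $|t|$ to $M$, modulo those with fewer than $|t|$ propagating edges and, if $t\ne0$, modulo the relations $db=\gamma_td$. Let $\xi_t\in V(|t|,t)$ be the class of the identity.

The spaces $V(M,t)$ form a family. A basis is given by the *half-diagrams*, that is, the diagrams with $|t|$ propagating edges, all undecorated. By cutting open its $j$ decorated edges, each half-diagram can be written uniquely as $Dc^j\xi_t$, where $D$ is a cup diagram from $|t|+2j$ to $M$. Hence, for $M\equiv t\pmod 2$,
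$$\dim V(M,t)=\sum_{j\ge0}\dim S(M,|t|+2j)=\binom{M}{(M-t)/2}.\tag{8}$$

For $M=|t|+2k$, let $\varepsilon:V(M,t)\to K$ be the coefficient of $c^k\xi_t$. Its kernel is the sum of the images of the $\cup_i$, and $\varepsilon(cx)=\varepsilon(x)$.

The rule $\langle d\xi_t,d'\xi_t\rangle\xi_t=d^*d'\xi_t$ defines a symmetric bilinear form on $V(M,t)$, for which the adjoint of a diagram is its reflection. The radicals of these forms are therefore preserved by all diagrams.

**Lemma 2.1.3.** *Let $X$ be a family. Suppose that $x\in X(|t|)$ is killed by all $\cap_i$ and, if $t\neq0$, that $bx=\gamma_tx$. Then $Dc^j\xi_t\mapsto Dc^jx$ is a morphism of families $V(-,t)\to X$. It is injective if $X=V(-,s)$ and $\varepsilon(x)\ne0$.*

*Proof.* The map commutes with cup diagrams. It commutes with $c$ because $cD=(1\otimes1\otimes D)c$ in any family.

Next consider $b$. If $D=1\otimes D'$, then $bDc^jx$ equals $Dc^jx+D\cup_1c^{j-1}x$ for $j>0$, and equals $\gamma_tDx$ for $j=0$. Otherwise $D=(1\otimes D')\cup_1$ for a cup diagram $D'$, and $bDc^jx=(1\otimes D')c^{j+1}x$. The same formulas hold for $\xi_t$, so the map commutes with $b$.

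The product $\cap_iD$ is either a multiple of a cup diagram or of the form $D'\cap_{i'}$ with $D'$ a cup diagram. In any family, $\cap_1c=0$, $\cap_2c=b$, and $\cap_ic=c\cap_{i-2}$ for $i\ge3$. Induction on $j$ now shows that the map commutes with each $\cap_i$.

For the last assertion, let $|t|=|s|+2k$. Then $Dc^jx$ is $\varepsilon(x)Dc^{j+k}\xi_s$ plus a combination of half-diagrams with fewer decorations. These vectors are linearly independent. ∎

**Remark 2.1.4.** Interchanging $\gamma$ and $\gamma'$ replaces $V(M,t)$ by $V(M,-t)$, $f_j$ by $-f_{-j}$, and $h_k$ by $h_{N-k}$. We use this symmetry to reduce statements to the case $t\ge0$.

### 2.2 The cell modules

Write $V(t)=V(N,t)$, and put
$$\Lambda=\{N-2,N-4,\dots,2-N\},\qquad\overline\Lambda=\Lambda\cup\{N,-N\}.$$

**Definition 2.2.1.** For $t\in\Lambda$, let $W(t)\subset V(t)$ be the span of the half-diagrams with admissible north face. Let $L(t)$ be the quotient of $W(t)$ by the radical of the restricted form.

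**Lemma 2.2.2.** *The space $W(t)$ is the kernel of $\eta=\varepsilon\circ b^{-1}$, and $\eta$ is the coefficient of the unique inadmissible half-diagram. Moreover $E_iV(t)\subseteq W(t)$ for all $i$.*

*Proof.* Let $N=|t|+2k$. In an inadmissible half-diagram, no cup lies inside another or to the east of a propagating edge. The only such half-diagram is therefore $d_0=\cup_1c^{k-1}\xi_t$.

The operator $b^{-1}=b-1$ changes only the decoration of the edge at node $1$. So $\eta$ vanishes on all half-diagrams other than $d_0$ and $c^k\xi_t=bd_0$, and on these it takes the values $1$ and $0$. Finally, $\eta E_1=\varepsilon u_1b=0$, and $\eta E_i=\varepsilon u_ib^{-1}=0$ for $i>1$. ∎

The next result is a variant of [9, Theorem 3.3.5] that allows $\gamma=\gamma'$; see also [6, Remark 9.8].

**Proposition 2.2.3.** *The algebra $A$ is cellular, with cell modules $\mathbf 1$ and $W(t)$ for $t\in\Lambda$. The cell form on $W(t)$ is $\langle\ ,\ \rangle$ if $t\ge0$, and $(\gamma'-\gamma)\langle\ ,\ \rangle$ if $t<0$.*

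*Proof.* For admissible half-diagrams $d_1,d_2$ with $|t|$ propagating edges, put
$$C^t_{d_1,d_2}=\begin{cases}d_1d_2^*&(t\ge0),\\ d_1(b-\gamma)d_2^*&(t<0).\end{cases}$$
By Theorem 1.2.1, these elements and the identity form a basis of $A$, and $*$ interchanges $d_1$ and $d_2$. Declare $s$ to be lower than $t$ if $|s|<|t|$ or $s=-t<0$, and let the identity form the top cell.

Let $x\in A$. Modulo diagrams with fewer propagating edges, $xd_1=\sum_d d\,q_d(b)$. Here $d$ runs over half-diagrams and $q_d$ is a polynomial of degree at most one, constant if $t=0$. Only admissible $d$ occur, because $xd_1d_2^*\in A$. Since $(b-\gamma')(b-\gamma)=0$, we get
$$xC^t_{d_1,d_2}\equiv\sum_dq_d(\gamma_t)\,C^t_{d,d_2}$$
modulo lower cells. This is the multiplication axiom of [7], and it identifies the cell module with $W(t)$. The description of the form follows from the same calculation applied to $C^t_{d_1,d_2}C^t_{d_3,d_4}$, using $(b-\gamma)^2=(\gamma'-\gamma)(b-\gamma)$. ∎

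By [7, Theorem 3.4], the distinct simple $A$-modules are $\mathbf 1$ and the nonzero $L(t)$, and they are absolutely simple. In characteristic $5$ one takes only $t\ge0$, and there $L(-t)=L(t)$.

### 2.3 A nonvanishing property

The following proposition is the key to the non-semisimple case. Its proof uses a version of the spin chain representation of the blob algebra (compare [5]), and a map from half-diagrams to tensors of the kind studied in [17]. We let the cups depend on the parity of their position, so that no parameter has to be excluded.

**Proposition 2.3.1.** *If a subspace $R\subseteq V(t)$ is stable under $b,u_1,\dots,u_n$ and $\varepsilon(R)=0$, then $R=0$.*

*Proof.* After extending $K$, we may write $\delta=v+v^{-1}$. Let $T$ have basis $z_0,z_1$, and put $X(M)=T^{\otimes M}$. Let $\theta_i$ be $1$ for odd $i$ and $0$ for even $i$. Let $\cup_i$ insert
$$\omega_i=z_0\otimes z_1+v\,z_1\otimes z_0-v\theta_i\,z_0\otimes z_0$$
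in positions $i,i+1$, and let $\cap_i$ contract these positions by
$$z_0\otimes z_0\mapsto0,\quad z_0\otimes z_1\mapsto v^{-1},\quad z_1\otimes z_0\mapsto1,\quad z_1\otimes z_1\mapsto\theta_{i+1}.$$
Then $\cap_i\cup_i=\delta$. The matrix of $\cap_{i\pm1}$ is inverse to the coefficient matrix of $\omega_i$, so $\cap_{i\pm1}\cup_i=1$. The relations between distant cups and caps hold because they shift indices by $2$. Thus the plain diagrams act on $X$.

Let $b$ act on the first factor by $z_0\mapsto z_1$ and $z_1\mapsto z_0+z_1$. Then $b^2=b+1$, and $b\omega_1=z_1\otimes z_1+v\,z_0\otimes z_0$ is killed by $\cap_1$. So $X$ is a family.

Put $x=\bigotimes_{i=1}^{|t|}(z_1+\alpha_iz_0)$, where $\alpha_1=\gamma_t-1$ and $\alpha_{i+1}=-\theta_{i+1}-v^{-1}\alpha_i$. (If $t=0$, then $x=1$.) This vector satisfies the hypotheses of Lemma 2.1.3, so we obtain a morphism $\phi:V(-,t)\to X$.

We claim that $\phi$ is injective. Index the basis tensors by words in $0$ and $1$, ordered lexicographically with $1>0$. The largest word in the image of a half-diagram has $0$ at the east end of each undecorated cup, and $1$ elsewhere. This word determines the half-diagram. Indeed, matching $1$'s with later $0$'s as brackets recovers the undecorated cups. The last $|t|$ unmatched positions are propagating, and the other unmatched positions are joined in consecutive pairs by decorated cups. The claim follows.

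Let $\chi_w$ be the coordinate functional of the word $w$. Then $\chi_{1\cdots1}\circ\phi=\varepsilon$. The annihilator $J$ of $\phi(R)$ therefore contains $\chi_{1\cdots1}$, and it is stable under composition with $b$ and the $u_i$. We have
$$\chi_{1w}\circ b=\chi_{0w}+\chi_{1w},$$
$$\chi_{w01w'}\circ u_i=v^{-1}\chi_{w01w'}+\chi_{w10w'}+\theta_{i+1}\chi_{w11w'},$$
where $w$ has length $i-1$ in the second formula. Induction on the number of zeros, and then on the position of the first zero, shows that $J$ contains every $\chi_w$. Hence $\phi(R)=0$, and so $R=0$. ∎

## 3. The semisimplicity criterion

### 3.1 Vectors killed by all caps

In this subsection we fix $t\ge0$ and assume that $[j]\ne0$ for all $j\ge1$.

**Definition 3.1.1.** For $M=t+2k$, put
$$x_M=F_Mc^k\xi_t,\qquad\beta_M=\varepsilon(bx_M),\qquad\nu_M=\langle x_M,x_M\rangle,$$
with the convention $\beta_0=0$.

We have $\varepsilon(x_M)=1$. Since $F_M$ kills $\ker\varepsilon$ and is self-adjoint,
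$$F_My=\varepsilon(y)x_M\quad\text{and}\quad\langle x_M,y\rangle=\nu_M\varepsilon(y)\qquad(y\in V(M,t)).\tag{9}$$
A vector killed by all caps is fixed by $F_M$, so it is a multiple of $x_M$.

**Lemma 3.1.2.** *Let $M=t+2k$ with $k\ge1$, and let $l=t+k$. Then*

(i) $[M]\beta_M=\gamma[t]+[k][l+1]$;

(ii) $[M](\beta_M-\gamma)=[k]f_l$ *and* $[M](\beta_M-\gamma')=-[l]f_{-k}$;

(iii) $\nu_M={M\brack k}^{-1}\prod_{r=1}^kf_{t+r}f_{-r}$;

(iv) *if $f_lf_{-k}=0$, then $bx_M=\beta_Mx_M$.*

*Proof.* Let $P\subseteq V(M,t)$ be the common kernel of the $\cap_i$ with $i\ge2$. It is stable under $b$. For $y\in P$, the vector $\cap_1y$ is killed by all caps, so $\cap_1y=\psi(y)x_{M-2}$ for a linear functional $\psi$. The map $(\varepsilon,\psi):P\to K^2$ is injective, and it sends $x_M$ to $(1,0)$.

Now take $y=(1\otimes F_{M-1})\cup_1x_{M-2}\in P$. By (4),
$$y=\cup_1x_{M-2}-\frac{[M-2]}{[M-1]}(1\otimes1\otimes F_{M-2})\cup_2x_{M-2},$$
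where the second term is absent if $M=2$. Using $\cap_1b\cup_1=0$, $\cap_1b\cup_2=b$ and (9), we find
$$(\varepsilon,\psi)(y)=\Big(0,\frac{[M]}{[M-1]}\Big),\qquad(\varepsilon,\psi)(by)=\Big(1,-\frac{[M-2]}{[M-1]}\beta_{M-2}\Big).$$
Hence $x_M,y$ is a basis of $P$. Writing $\kappa=\psi(bx_M)$, we have
$$bx_M=\beta_Mx_M+\kappa\frac{[M-1]}{[M]}y,\qquad by=x_M-\frac{[M-2]}{[M]}\beta_{M-2}\,y.$$
In particular $b$ is not scalar on $P$. Since $b^2=b+1$, its trace on $P$ is $1$ and its determinant is $-1$.

The trace gives $[M]\beta_M=[M]+[M-2]\beta_{M-2}$. Since $[t]\beta_t=\gamma[t]$ and $\sum_{r=1}^k[t+2r]=[k][l+1]$, part (i) follows. By (1), we can rewrite (i) as
$$[M]\beta_M=\gamma[k+1][l]+\gamma'[k][l+1].$$
Subtracting $\gamma$ times the first expression for $[k+l]$ in (1), or $\gamma'$ times the second, gives (ii).

The determinant gives $\beta_M(1-\beta_M)-\kappa[M-1]/[M]=-1$. Therefore
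$$\kappa=-\frac{[M]}{[M-1]}(\beta_M-\gamma)(\beta_M-\gamma')=\frac{[k][l]}{[M][M-1]}f_lf_{-k},$$
which proves (iv). Finally, (9) gives
$$\nu_M=\langle x_M,cx_{M-2}\rangle=\langle\cap_1bx_M,x_{M-2}\rangle=\kappa\,\nu_{M-2}.$$
As $\nu_t=1$, part (iii) follows by induction. ∎

**Lemma 3.1.3.** *After a unitriangular change of basis, the Gram matrix of $V(t)$ is block diagonal. Its blocks are $\nu_M$ times the Gram matrix of $S(N,M)$, for $M=t,t+2,\dots,N$.*

*Proof.* Replace $Dc^j\xi_t$ by $Dx_{t+2j}$. The difference involves only half-diagrams with fewer than $j$ decorations. Since caps kill $x_M$ and $x_{M'}$, the pairing $\langle Dx_M,D'x_{M'}\rangle$ vanishes unless $D^*D'$ is a multiple of an identity diagram. In that case it is the same multiple of $\nu_M$. ∎

### 3.2 Gram determinants

We now allow $\delta$ to be arbitrary. Determinants are taken in the bases of half-diagrams.

**Theorem 3.2.1.** *For $t=N-2k\in\Lambda$,*
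$$\det V(t)=\prod_{\substack{s\in\overline\Lambda\\|s|>|t|}}f_{(s+t)/2}^{\ \dim V(s)},\qquad\qquad\det W(t)=h_k\prod_{\substack{s\in\Lambda\\|s|>|t|}}f_{(s+t)/2}^{\ \dim V(s)-1}.$$

*Proof.* Both formulas are identities in $\mathbb Z[\gamma][\delta]$, so we may work over $\mathbb Q(\sqrt5)(\delta)$ with $\delta$ an indeterminate. By Remark 2.1.4 we may assume $t\ge0$; the signs cancel because $s$ and $-s$ have the same exponent.

By Lemma 3.1.3,
$$\det V(t)=\prod_{j=0}^k\nu_{t+2j}^{\ \dim S(N,t+2j)}\det S(N,t+2j).$$
Substitute (3), and collect the factors from (3) with exponent $\dim S(N,t+2j)$. Their product is
$$\prod_{i=1}^j\frac{[t+2j-i+1]}{[i]}={t+2j\brack j},$$
which cancels the denominator in Lemma 3.1.2 (iii). The factor $f_{t+r}f_{-r}$ is left with exponent $\sum_{j\ge r}\dim S(N,t+2j)=\dim V(t+2r)$. This is the first formula, with $s=\pm(t+2r)$.

By Lemma 2.2.2 and Cramer's rule, $\det W(t)/\det V(t)=\eta(y)$, where $y$ is the vector with $\langle y,-\rangle=\eta$. By (9), $y=b^{-1}x_N/\nu_N$. Since $b^{-2}=2-b$, Lemma 3.1.2 and (2) give
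$$\frac{\det W(t)}{\det V(t)}=\frac{2-\beta_N}{\nu_N}=\frac{g_k}{[N]}{N\brack k}\prod_{r=1}^k(f_{t+r}f_{-r})^{-1}=h_k\prod_{r=1}^k(f_{t+r}f_{-r})^{-1}.$$
Each exponent therefore drops by one, and the factors with $s=\pm N$ disappear. ∎

**Example 3.2.2.** For $n=3$, the Gram matrix of $W(0)$ is $\delta(\delta I+B)$, where $B$ is the adjacency matrix of a path with five vertices. Its determinant is $\delta^6(\delta^2-1)(\delta^2-3)$. This agrees with the theorem, since $h_2=(\delta^2-1)(\delta^2-3)$ and $f_1f_{-1}=\delta^2$.

### 3.3 Semisimplicity

We can now prove the main result.

**Theorem 3.3.1.** *Let $K$ be any field, not necessarily containing $\gamma$, and let $\delta\in K$. Then $TL(H_n)$ is semisimple over $K$ if and only if*
$$\prod_{j=2-n}^{n-2}f_j\ \prod_{k=1}^nh_k\ne0\quad\text{in }K(\gamma).$$

*Proof.* The extension $K(\gamma)/K$ is separable, since the roots are distinct outside characteristic $5$ and $\gamma=3$ in characteristic $5$. So we may assume $\gamma\in K$.

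By [7, Theorem 3.8], a cellular algebra over a field is semisimple exactly when all its cell forms are nondegenerate. By Proposition 2.2.3, this means that $f_0=\gamma'-\gamma$ and all the determinants $\det W(t)$ are nonzero.

Every $h_k$ occurs in one of these determinants. The other factors are the $f_{(s+t)/2}$ with $s,t\in\Lambda$ and $|s|>|t|$, and their exponents are positive. Such an index $j=(s+t)/2$ satisfies $1\le|j|\le N-3$. Conversely, each $j$ in this range is obtained by taking $s=\pm(N-2)$ with the sign of $j$, and $t=2j-s$. ∎

## 4. Simple modules

### 4.1 Restriction from the blob algebra

For $t\in\overline\Lambda$, let $Q(t)$ be the quotient of $V(t)$ by the radical of its form, regarded as an $A$-module. Put
$$Z=\{j\in\mathbb Z:f_j=0\text{ in }K\}.$$

**Definition 4.1.1.** Call $t\in\overline\Lambda$ *singular* if $|t|<|2j-t|\le N$ for some $j\in Z$. Put
$$\mu_t=\begin{cases}0&\text{if $t$ is singular},\\2&\text{if $t\in\Lambda$ is not singular and }h_{(N-t)/2}=0,\\1&\text{otherwise.}\end{cases}$$

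By Theorem 3.2.1, $t$ is singular exactly when the form on $V(t)$ is degenerate. Note that $Q(\pm N)=\mathbf 1$ and $\mu_{\pm N}=1$.

**Theorem 4.1.2.** *For $t\in\Lambda$,*
$$\langle\!\langle Q(t)\rangle\!\rangle=\langle\!\langle L(t)\rangle\!\rangle+\mu_t\langle\!\langle\mathbf 1\rangle\!\rangle.$$
*If $t$ is singular, then $L(t)\cong Q(t)$. If not, then $\dim L(t)=\binom N{(N-t)/2}-\mu_t$.*

*Proof.* Suppose that $t$ is singular, and let $R\ne0$ be the radical of $V(t)$. Since $b^{-1}R=R$, Proposition 2.3.1 gives $\eta(R)=\varepsilon(R)\ne0$. Thus $V(t)=W(t)+R$. The radical of the form on $W(t)$ is then $W(t)\cap R$, and $L(t)\cong V(t)/R$.

Suppose that $t$ is not singular. Then $Q(t)=V(t)$, and $V(t)/W(t)\cong\mathbf 1$ by Lemma 2.2.2. The orthogonal complement $W(t)^\perp$ is a line. It is killed by each $E_i$, because $E_i$ is self-adjoint and maps $V(t)$ into $W(t)$. So the radical $W(t)\cap W(t)^\perp$ is either zero or isomorphic to $\mathbf 1$. By Theorem 3.2.1, it is nonzero exactly when $h_{(N-t)/2}=0$. ∎

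### 4.2 Filtrations of the standard modules

It remains to express the $V(t)$ in terms of the $Q(s)$. The sequence $f_j$ satisfies the same recurrence as $[j]$, so
$$f_{w+j}=f_{w+1}[j]\qquad(w\in Z,\ j\in\mathbb Z).\tag{10}$$
If $Z$ has more than one element, it is therefore either a coset of $e\mathbb Z$, with $e$ as in §1.3, or all of $\mathbb Z$. In the latter case $f_1=0$, so $\delta=0$ and $e=2$.

**Lemma 4.2.1.** *If $Z=\{w\}$ and $t$ is singular, then the radical of $V(t)$ is isomorphic to $V(2w-t)=Q(2w-t)$.*

*Proof.* By (10), $[j]\ne0$ for all $j\ge1$. We may assume $t\ge0$, so §3.1 applies. Put $s=2w-t$ and $M=|s|=t+2k$. Then $w=t+k$ if $s>0$, and $w=-k$ if $s<0$.

By Lemma 3.1.2, $bx_M=\gamma_sx_M$, and $\nu_{M'}=0$ exactly when $M'\ge M$. By (9), $x_M$ lies in the radical of $V(M,t)$. Lemma 2.1.3 therefore embeds $V(s)$ in the radical of $V(t)$. The dimensions agree, by Lemma 3.1.3 and (8). Finally, $s$ is not singular, because $|2w-s|<|s|$. ∎

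For infinite $Z$ we realise the decoration by a Jones–Wenzl idempotent on extra strands. This construction is taken from Jacobsen and Saleur [10] and Morin-Duchesne, Rasmussen and Ridout [16]; see also [11].

**Lemma 4.2.2.** *Suppose that $Z$ is infinite, and let $-m$ be its largest negative element. For $t\in\overline\Lambda$ with $t\ge0$,*
$$\langle\!\langle V(t)\rangle\!\rangle=\langle\!\langle V(-t-2m)\rangle\!\rangle+\sum_{\substack{t\le s\le N\\t+m\in\Sigma(s+m)}}\langle\!\langle Q(s)\rangle\!\rangle,$$
*where $V(-t-2m)=0$ if $t+2m>N$.*

*Proof.* Put $a=m-1$. By (10), $[1],\dots,[a]$ are nonzero, so $F=F_a$ exists. Since $f_{-1}=-\gamma\delta$, we have $\delta=0$ exactly when $a=0$.

Let $X(M)=F\,S(a+M,a+t)$, with plain diagrams acting on the last $M$ nodes. A tilde will indicate that indices are counted from the first of all $a+M$ nodes. Define
$$b=\gamma(1-\delta Y),\qquad Y=F\tilde u_aF,$$
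with $Y=0$ if $a=0$. For $a=0$ it is clear that $X$ is a family. For $a>0$, the operator $Y$ commutes with each $1\otimes D$, and $\cap_1Y\cup_1$ is the identity, so $\cap_1b\cup_1=0$. By (5), $Y^2=([m]/[a])Y$, and hence
$$(b-\gamma)(b-\gamma')=-\gamma\delta\Big(\gamma-\gamma'-\gamma\delta\frac{[m]}{[a]}\Big)Y=-\frac{\gamma\delta f_{-m}}{[a]}Y=0.$$
Thus $X$ is a family in this case too.

For $0\le j\le a$, let $\tau_j$ be the cup diagram that has, from west to east, $a-j$ propagating edges, $j$ nested cups and $t+j$ propagating edges. Put $\sigma_j=F\tau_j\in X(t+2j)$. The idempotent $F$ kills the cup diagrams that join two of the first $a$ nodes, and acts as the identity modulo their span. The remaining cup diagrams are the $D\tau_j$, where $D$ is a cup diagram from $t+2j$ to $M$. So the vectors $D\sigma_j$ form a basis of $X(M)$. Lemma 2.1.3 gives a morphism $\phi:V(-,t)\to X$ with $\phi(\xi_t)=\sigma_0$.

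We first show that $\phi$ is surjective. For $a>0$ we have $Y\cup_1\sigma_j=F\tilde\cup_aF\tau_j$. Expand the inner $F$ by (6), and absorb $F_{a-1}$ into the outer $F$. The term $r=0$ involves $\tilde\cup_a\tau_j$, and the term $r\ge1$ involves $\tilde\cup_a\tilde\cup_{a-1}\tilde\cap_{a-r}\tau_j$. This vector is $\cup_{r+2}\tau_j$ if $r<j$, is $\tau_{j+1}$ if $r=j$, and is zero if $r>j$. Therefore
$$Y\cup_1\sigma_j=\sum_{r=0}^{j-1}(-1)^r\frac{[a-r]}{[a]}\cup_{r+2}\sigma_j+(-1)^j\frac{[a-j]}{[a]}\sigma_{j+1},\tag{11}$$
where the last term is absent if $j=a$.

Let $V_j$ and $X_j$ be spanned by the $Dc^i\xi_t$ and the $D\sigma_i$, respectively, with $i\le j$. For $j\le a$ they have the same dimension for each $M$. Clearly $\phi(V_0)=X_0$. Suppose that $\phi(V_j)=X_j$ and $j<a$. Since $(b-\gamma)\cup_1V_j\subseteq V_{j+1}$, equation (11) shows that $\phi(V_{j+1})$ contains $\sigma_{j+1}$, and hence contains $X_{j+1}$. Comparing dimensions, we see by induction that $\phi$ maps $V_j$ bijectively onto $X_j$ for all $j\le a$.

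So $\phi$ is surjective. By (8), its kernel in $V(M,t)$ has dimension $\dim V(M,-t-2m)$.

We next identify this kernel. Let $y\in V(t+2a,t)$ be the preimage of $\sigma_a$. Then $\varepsilon(y)\ne0$, since $y\notin V_{a-1}$ (where $V_{-1}=0$). By (11) with $j=a$, or trivially if $a=0$, the kernel contains a vector
$$x=(b-\gamma)\cup_1y+\sum_{i\ge2}\alpha_i\cup_iy\qquad(\alpha_i\in K).$$
We have $\varepsilon(x)=\varepsilon(y)\ne0$. The kernel is zero for $M<t+2m$ and is a line for $M=t+2m$. So $x$ is killed by all caps and is an eigenvector of $b$. Moreover
$$(b-\gamma')x=\sum_{i\ge2}\alpha_i\cup_i(b-\gamma')y$$
is killed by $\varepsilon$, so the eigenvalue is $\gamma'$. Lemma 2.1.3 and the dimension count now give $\ker\phi\cong V(-,-t-2m)$.

Finally, give $X(M)$ the form inherited from $S(a+M,a+t)$. Then $b$ is self-adjoint, $\cup_i$ is adjoint to $\cap_i$, and $\langle\sigma_0,\sigma_0\rangle=1$. It follows that $\phi$ preserves the forms. As $\phi$ is surjective and $F$ is a self-adjoint idempotent,
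$$Q(t)\cong X(N)/\mathrm{rad}\cong F\big(S(a+N,a+t)/\mathrm{rad}\big).$$
The same holds with any $s\geq t$ in place of $t$. Multiplication by $F$ is exact, so applying it to (7) shows that $\langle\!\langle X(N)\rangle\!\rangle$ is the sum over $s$ in the statement. ∎

### 4.3 Decomposition numbers

The following integers record the two preceding lemmas.

**Definition 4.3.1.** Define $\lambda_{t,s}$ for $t,s\in\overline\Lambda$ as follows, with $\lambda_{t,s}=0$ when $|t|>N$.

(a) Suppose that $|Z|\le1$. Put $\lambda_{t,s}=1$ if $s=t$, or if $|s|>|t|$ and $(s+t)/2\in Z$. Otherwise put $\lambda_{t,s}=0$.

(b) Suppose that $Z$ is infinite, with largest negative element $-m$ and least positive element $m'$. By descending induction on $|t|$, put
$$\lambda_{t,s}=\begin{cases}\lambda_{-t-2m,\,s}+\mathbb I\big(s\ge t\text{ and }t+m\in\Sigma(s+m)\big)&(t\ge0),\\ \lambda_{2m'-t,\,s}+\mathbb I\big(s\le t\text{ and }m'-t\in\Sigma(m'-s)\big)&(t<0),\end{cases}$$
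where $\mathbb I$ is $1$ if the condition holds and $0$ otherwise.

**Theorem 4.3.2.** *Let $K$ be any field containing $\gamma$, and let $\delta\in K$. For $t\in\Lambda$,*
$$\langle\!\langle W(t)\rangle\!\rangle=\sum_{s\in\Lambda}\lambda_{t,s}\langle\!\langle L(s)\rangle\!\rangle+\Big(\sum_{s\in\overline\Lambda}\lambda_{t,s}\mu_s-1\Big)\langle\!\langle\mathbf 1\rangle\!\rangle.$$
*Moreover $\dim L(t)=q_t-\mu_t$, where the integers $q_s$ solve the unitriangular system*
$$\sum_{s\in\overline\Lambda}\lambda_{t,s}\,q_s=\binom N{(N-t)/2}\qquad(t\in\overline\Lambda).$$
*The module $L(t)$ is zero exactly when $t=0$ and $\delta=0$.*

*Proof.* Lemmas 4.2.1 and 4.2.2, with Remark 2.1.4, give $\langle\!\langle V(t)\rangle\!\rangle=\sum_s\lambda_{t,s}\langle\!\langle Q(s)\rangle\!\rangle$. Here $\lambda_{t,t}=1$, and every other nonzero $\lambda_{t,s}$ has $|s|>|t|$. Taking dimensions gives $q_s=\dim Q(s)$. The first two assertions now follow from Theorem 4.1.2 and $V(t)/W(t)\cong\mathbf 1$.

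If $t$ is not singular, then $\dim L(t)\ge N-2>0$. If $t$ is singular, then $L(t)=0$ exactly when the form on $V(t)$ is zero. Let $N=|t|+2k$. For $t\ne0$ we have $\langle\cup_1^k\xi_t,\cup_2^k\xi_t\rangle=1$. For $t=0$, every pairing of half-diagrams contains a loop, every loop evaluates to a multiple of $\delta$, and a plain half-diagram has norm $\delta^k$. This proves the last assertion. ∎

In characteristic $5$, the terms $L(s)$ and $L(-s)$ in the theorem are the same module, and their multiplicities are added.

**Example 4.3.3.** Take $n=3$ and $\delta=0$ in characteristic zero. Then $Z$ is the set of odd integers, $e=2$ and $m=m'=1$. All $t\in\Lambda$ are singular, and $\dim L(\pm2)=2$. The module $W(\pm2)$ has factors $L(\pm2)$ and $\mathbf 1$. The module $W(0)$ has factors $L(2)$, $L(-2)$ and $\mathbf 1$.

## 5. Applications

### 5.1 Generic and complex parameters

We first extend [9, Theorem 4.2.1] to all characteristics.

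**Corollary 5.1.1.** *If $\delta$ is transcendental over the prime field of $K$, then $TL(H_n)$ is semisimple if and only if $\operatorname{char}K\ne5$.*

*Proof.* The $h_k$, and the $f_j$ with $j\ne0$, are polynomials whose leading coefficients are units in $\mathbb Z[\gamma]$. Also $f_0^2=5$. Now apply Theorem 3.3.1. ∎

**Corollary 5.1.2.** *Over $\mathbb C$, the algebra $TL(H_n)$ is semisimple for every $n$ if $\delta$ lies outside the real interval $(-\sqrt5,\sqrt5)$. No smaller interval has this property.*

*Proof.* Take $\gamma=(1+\sqrt5)/2$. For $j\ge1$, the polynomials $f_{\pm j}$ are nonzero multiples of
$$[j+1]-\rho[j-1]=\delta[j]-(1+\rho)[j-1],\qquad\rho\in\{\gamma^2,\gamma'^2\}.$$
This is the characteristic polynomial of the adjacency matrix of a path on $j$ vertices whose first edge has weight $\sqrt{1+\rho}$. Similarly, $g_k$ is the characteristic polynomial for a path on $n$ vertices in which the edges before and after vertex $k$ have weights $\gamma'$ and $\gamma$. All other edges have weight $1$.

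These matrices are real and symmetric, so the zeros are real. The zeros are also symmetric about $0$. Any further zeros of $h_k$ are zeros of $[n]!$, and so lie in $(-2,2)$.

Let $\delta=v+v^{-1}\ge\sqrt5$ with $v\ge\gamma$. For $j\ge0$ we have $[j+1]=v[j]+v^{-j}>v[j]$. Hence $[j+1]>\gamma^2[j-1]$ for $j\ge1$. Since $\gamma^2+\gamma'^2=3$, we also have
$$g_k>[k][l](\delta-3v^{-1})>0.$$
Theorem 3.3.1 now gives the first assertion.

If instead $1<v<\gamma$, then $[j+1]/[j-1]\to v^2<\gamma^2$. For large $j$, the polynomial $f_j$ therefore has a zero between $v+v^{-1}$ and $\sqrt5$. At this zero and at its negative, $TL(H_n)$ is not semisimple for $n\ge j+2$. ∎

### 5.2 The parameters $\delta=2$ and $\delta=1$

Our last result shows that, for a fixed nonzero parameter, semisimplicity can fail in one rank and return in the next.

**Corollary 5.2.1.** *Let $K$ have characteristic zero.*

(i) *If $\delta=2$, then $TL(H_n)$ is semisimple if and only if $n\ne5$. For $n=5$, the simple modules have dimensions $1,5,5,14,14,18$.*

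(ii) *If $\delta=1$, then $TL(H_n)$ is semisimple if and only if $3\nmid n$.*

*Proof.* In both cases, $[j+1]$ and $[j-1]$ are integers that are not both zero. Since $\gamma$ and $\gamma'$ are linearly independent over $\mathbb Q$, no $f_j$ vanishes.

(i) Here $[j]=j$, and (2) gives $g_k=2N-\gamma(l-k)-k(l+1)$. This vanishes exactly when $k=l$ and $4k=k(k+1)$, that is, when $k=l=3$. The dimensions follow from Theorem 4.1.2.

(ii) For $j\ne0$, the polynomial $[j]$ has a simple zero at $\delta=1$ if $3\mid j$, and no zero there otherwise. We take congruences modulo $3$. The order of vanishing of $[n]!/([k]![l]!)$ is $1$ if $k\equiv l\equiv2$, is $-1$ if $k\equiv l\equiv0$, and is $0$ otherwise.

If $k\not\equiv l$, then $g_k\ne0$ by (2). If $k\equiv l\equiv1$, then $g_k=[k][l]\ne0$. If $k\equiv l\equiv0$, then $g_k$ has a simple zero. For $k\ne l$ this follows by differentiating the coefficient of $\gamma$ in (2), and for $k=l$ it follows from $g_k=[k](\delta[k]-3[k-1])$.

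Thus $h_k=0$ exactly when $k\equiv l\equiv2$. Such a $k$ exists exactly when $3\mid n$. ∎
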